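\documentclass{amsart}
\usepackage{amssymb}

\newtheorem{thm}{Theorem}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\newtheorem{say}[thm]{}

\newcommand{\cO}{{\mathcal O}}
\newcommand{\z}{{\mathbb Z}}
\newcommand{\rr}{{\mathbb R}}
\newcommand{\fm}{{\mathfrak m}}
\newcommand{\fn}{{\mathfrak n}}
\newcommand{\tr}{\operatorname{Tr}}
\newcommand{\spec}{\operatorname{Spec}}
\newcommand{\Hom}{\operatorname{Hom}}
\newcommand{\ord}{\operatorname{ord}}
\newcommand{\coeff}{\operatorname{coeff}}
\newcommand{\qtq}[1]{\quad\mbox{#1}\quad}

\begin{document}

\title{Log canonical quotients of complete intersections}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Log canonical quotients of $n$-dimensional complete intersections by finite groups are shown to be tame, hence Cohen--Macaulay, if the residue characteristic is greater than $2n^2$. The bound is optimal up to a constant factor. For quotients of an arbitrary normal singularity there is a bound that is linear in its embedding dimension and type. The proofs work in mixed characteristic and need neither resolution nor the minimal model program.
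\end{abstract}

\maketitle

Klt singularities are Cohen--Macaulay (CM) in characteristic 0. The same holds for 3-folds with perfect residue fields of characteristic $p>5$, by \cite{HW, ABL} for varieties and by \cite{BK} and \cite[Sec.2]{K21} for excellent schemes. These proofs reduce the problem to vanishing theorems on del~Pezzo surfaces; for 3-folds of Fano type see \cite{J}. The main question left open, see \cite{T19}, is the following.
\begin{itemize}
\item Is there a number $p(n)$ such that every $n$-dimensional klt singularity of residue characteristic $p>p(n)$ is CM? If so, how large is it?
\end{itemize}

Wild quotients are a basic source of non-CM klt singularities \cite{Y, T24}. Yasuda's linear quotients show that $p(n)$ has to grow at least like $n^2/2$. One could hope to do much better with quotients of singular varieties. Indeed, klt hypersurfaces of a given dimension do not form a bounded family, and many of their invariants can be doubly exponential in $n$.

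We show that, for quotients of complete intersections, the question has a positive answer and the quadratic order is the correct one. We also give a necessary condition on any log canonical singularity that fails Serre's condition $S_3$ at an isolated point.

This falls short of answering the question for all klt singularities. We prove nothing about Grauert--Riemenschneider vanishing.

\section{Wild inertia of log canonical quotients}

All schemes are excellent and have a dualizing complex. Log canonical (lc) and klt pairs are defined using all normal birational models, as in \cite{K13}.

\begin{defn}[Log canonical quotients]\label{quot.defn}
Let $G$ be a finite group acting faithfully on a normal, integral scheme $Y$, with finite quotient morphism $\pi:Y\to X=Y/G$. Let $(X,\Delta)$ be a pair such that $K_X+\Delta$ is $\rr$-Cartier. Define $\Delta_Y$ by
$$
K_Y+\Delta_Y=\pi^*(K_X+\Delta),
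$$
where $K_Y$ is the sum of $\pi^*K_X$ and the ramification divisor.

We call $(X,\Delta)$ an {\it lc quotient} (resp.\ a {\it klt quotient}) of $Y$ if it is lc (resp.\ klt) and $\Delta_Y$ is effective. If $G$ acts freely in codimension 1, then $\Delta_Y=\pi^*\Delta$, so the last condition is automatic.

The {\it inertia group} $G_y$ of a point $y\in Y$ consists of the elements that fix $y$ and act trivially on its residue field.
\end{defn}

\begin{thm}\label{ci.thm}
Let $(X,\Delta)$ be an lc quotient of $Y$. Let $y\in Y$ be a point of residue characteristic $p>0$ such that $\cO_{y,Y}$ is a complete intersection of dimension $n\geq 2$ and embedding dimension $n+c$. Let $p^r$ be the largest power of $p$ that divides $|G_y|$. Then
$$
r(p-1)\ \leq\ (2n-c)(n+c)-\tfrac{n(n+1)}2\ \leq\ \tfrac{7n^2-2n}4.
$$
In particular,
\begin{enumerate}
\item if $p>2n^2$ then $|G_y|$ is prime to $p$, and
\item $p^r\leq 2^{2n^2}$ in every characteristic.
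\end{enumerate}
\end{thm}

For other singularities, the dimension is replaced by the length of the unipotent action.

\begin{thm}\label{gen.thm}
Let $(X,\Delta)$ be an lc quotient of $Y$. Let $y\in Y$ be a point of residue characteristic $p>0$ whose local ring $(S,\fn,\kappa)$ has dimension $n\geq 2$. Let $P\subset G_y$ be a subgroup of order $p^r$ and $\mathfrak a\subset \kappa[P]$ the augmentation ideal. Assume that $\mathfrak a^N$ annihilates both $\fn/\fn^2$ and $\omega_S/\fn\omega_S$. Then
$$
r(p-1)\leq (2n+1)N-n-1.
$$
\end{thm}

\noindent {\it Remark \ref{gen.thm}.1.}
\begin{enumerate}
\item[(a)] We can always take $N$ to be the larger of $\dim_\kappa\fn/\fn^2$ and $\dim_\kappa\omega_S/\fn\omega_S$.
\item[(b)] For klt quotients, the bounds on $r(p-1)$ in both theorems are strict.
\item[(c)] The ring $S$ in Theorem~\ref{gen.thm} need not be CM. In both theorems the residue field may be imperfect, and the singularities and fixed points need not be isolated.
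\end{enumerate}
\medskip

If $Y$ is regular, one can compute a discrepancy on the quotient of a single weighted blow-up. The new point is the singular case. There the exceptional divisor of the weighted blow-up can be non-reduced, and we have no control over its normalization or over the ramification along it.

We therefore work with a cocycle instead of a divisor. We write down a cocycle for the socle of $H^n_{\fn}(\omega_S)$ whose poles have small order. Taking its trace lowers the pole order by $r(p-1)$. If no poles remain, the quotient cannot be lc.

Testing singularities on top local cohomology is due to Lipman and Teissier \cite{LT}, and the use of filtered blow-ups for this purpose is developed in \cite{TW}. The cocycle is a form of Hochster's canonical element \cite{H83}. We set up the argument so that it also applies to inseparable quotients.

\begin{say}[Weights and traces]\label{setup.say}
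Let $(R,\fm)$ be a normal local ring of dimension $n\geq 2$ with fraction field $K$. Set $X=\spec R$ and let $(X,\Delta)$ be a pair with $K_X+\Delta$ $\rr$-Cartier. We fix the divisor $K_X$, so $\omega_R=H^0(X,\cO_X(K_X))$ is a submodule of $K$.

Let $(S,\fn,\kappa)$ be a local $S_2$ domain that is a finite extension of $R$, with fraction field $L$. Fix a nonzero $K$-linear map $\tr:L\to K$. Then
$$
\omega_S:=\{\eta\in L: \tr(S\eta)\subset \omega_R\}\cong\Hom_R(S,\omega_R)
$$
is a canonical module of $S$.

Choose generators $x_1,\dots,x_e$ of $\fn$ and give them positive integral weights $w_i$. Let $F^t\subset S$ be the ideal generated by the monomials of weight $\geq t$; thus $F^t=S$ for $t\leq 0$. For $I\subset\{1,\dots,e\}$ write $x_I=\prod_{i\in I}x_i$ and $w_I=\sum_{i\in I}w_i$.

A {\it Koszul $n$-cocycle} is a cocycle $(\eta_I: |I|=n)$ in the Koszul complex $K^\bullet(x;\omega_S)$. Then $(\eta_I/x_I)$ is a cocycle in the \v Cech complex, so it has a class in $H^n_{\fn}(\omega_S)$.

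Let $E$ be a prime divisor on a normal birational model $g:W\to X$ that maps to the closed point. Extend $\ord_E$ to $L$ and rescale it so that the resulting valuation $v$ satisfies
$$
\min_i\, v(x_i)/w_i=1.
$$
We call these valuations {\it normalized.} Note that $v\geq t$ on $F^t$. If $v|_K=\gamma\cdot\ord_E$, then for $\eta\in L$ we set
$$
v^\sharp(\eta):=v(\eta)+\gamma\cdot\coeff_E g^*(K_X+\Delta).
$$
\end{say}

\begin{prop}\label{key.prop}
With the notation of Paragraph~\ref{setup.say}, suppose that we have integers $q\geq 1$, $d$ and $b$, and submodules $F^t\omega_S\subset\omega_S$ with $F^s\cdot F^t\omega_S\subset F^{s+t}\omega_S$. Assume the following.
\begin{enumerate}
\item[(i)] There are $z_i\in F^{(q-1)w_i}$ such that $u_i:=x_iz_i$ is in $R$ and $u_i-x_i^q\in F^{qw_i+1}$.
\item[(ii)] $v^\sharp(\tr\eta)\geq t+d$ for every normalized $v$ and every $\eta\in F^t\omega_S$.
\item[(iii)] There is a Koszul $n$-cocycle with all $\eta_I\in F^b\omega_S$ whose class in $H^n_{\fn}(\omega_S)$ is nonzero.
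\end{enumerate}
If $(X,\Delta)$ is lc then
$$
b+d\leq \max\{w_I: |I|=n\}.
$$
If $(X,\Delta)$ is klt then the inequality is strict.
\end{prop}

Proof of Theorems~\ref{ci.thm}--\ref{gen.thm}. For Theorem~\ref{ci.thm} let $P$ be a Sylow $p$-subgroup of $G_y$.

We may replace $X$ by $Y/P$ and $K_X+\Delta$ by its pull-back. This does not change $\Delta_Y$. The new pair is again lc (resp.\ klt), since the different of a separable extension of discrete valuation rings with ramification index $\rho$ has order $\geq\rho-1$; cf.\ \cite[2.42--43]{K13}.

After localizing we are in the situation of Paragraph~\ref{setup.say}, with $S=\cO_{y,Y}$, $R=S^P$ and $\tr=\sum_{\sigma\in P}\sigma$. Here $\omega_S=H^0(Y,\cO_Y(K_Y))$. For $0\neq\eta\in\omega_S$, the divisor $(\eta)+K_Y+\Delta_Y$ is effective and $\rr$-Cartier, hence
$$
v^\sharp(\eta)\geq 0\qtq{for every} \eta\in\omega_S.
\eqno{(\ref{gen.thm}.2)}
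$$

We choose the weights and the filtration of $\omega_S$ so that, for every $\sigma\in P$ and every normalized $v$,
$$
(\sigma-1)F^t\subset F^{t+1},\quad (\sigma-1)F^t\omega_S\subset F^{t+1}\omega_S\qtq{and} v^\sharp\geq t\mbox{ on }F^t\omega_S.
\eqno{(\ref{gen.thm}.3)}
$$
Since $(\sigma-1)S\subset\fn\subset F^1$, it is enough to check the first two conditions on the $x_i$ and on generators of $\omega_S$. Note that $P$ acts $\kappa$-linearly and unipotently on $\fn/\fn^2$ and on $\omega_S/\fn\omega_S$.
\medskip

{\it Weights for Theorem~\ref{ci.thm}.} Set $e=n+c$ and choose minimal generators of $\fn$ such that
$$
(\sigma-1)x_i\in (x_{i+1},\dots,x_e)+\fn^2\qtq{for every} \sigma\in P.
$$
Set $w_i=e+i-1$. Then $\fn^2\subset F^{2e}\subset F^{w_i+1}$, so $(\sigma-1)x_i\in F^{w_i+1}$.

Let $\eta_0$ be a generator of $\omega_S$ and set $F^t\omega_S=F^t\eta_0$. Since $(\sigma-1)\eta_0\in\fn\eta_0$, we get (\ref{gen.thm}.3). By Lemma~\ref{koszul.lem}.2, condition (\ref{key.prop}.iii) holds with $b=ce$. Finally
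$$
\max w_I=(2e-1)+\cdots+(2e-n)=2ne-\tfrac{n(n+1)}2.
$$

{\it Weights for Theorem~\ref{gen.thm}.} For $0\leq j<N$, lift a basis of the $j$th graded piece of the $\mathfrak a$-adic filtration of $\fn/\fn^2$, and give the lifts weight $N+j$. Since $\fn^2\subset F^{2N}$, we again have $(\sigma-1)x_i\in F^{w_i+1}$.

In the same way choose generators $\xi_k$ of $\omega_S$, but give those coming from the $j$th graded piece the weight $w'_k=1-N+j$. Set
$$
F^t\omega_S=\textstyle\sum_k F^{t-w'_k}\xi_k.
$$
Then $\omega_S=F^{1-N}\omega_S$ and $\fn\omega_S\subset F^1\omega_S$. Since every $w'_k\leq 0$, this and (\ref{gen.thm}.2) give (\ref{gen.thm}.3). By Lemma~\ref{koszul.lem}.1, condition (\ref{key.prop}.iii) holds with $b=1-N$. Here $\max w_I\leq n(2N-1)$.
\medskip

In both cases (\ref{key.prop}.i) holds with $q=p^r$ and $u_i=\prod_{\sigma\in P}\sigma(x_i)$.

It remains to show that (\ref{key.prop}.ii) holds with $d=r(p-1)$. Choose subgroups $1=P_0\subset\cdots\subset P_r=P$, each normal of index $p$ in the next, and pick $\sigma_j\in P_j\setminus P_{j-1}$. Then $\tr=T_r\cdots T_1$, where
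$$
T_j=1+\sigma_j+\cdots+\sigma_j^{p-1}\equiv(\sigma_j-1)^{p-1}\mod p\,\z[P].
$$
Expanding the product and using (\ref{gen.thm}.3), we get that
$$
\tr\bigl(F^t\omega_S\bigr)\subset\textstyle\sum_{k=0}^r\, p^k\cdot F^{t+(r-k)(p-1)}\omega_S.
$$
If $r>0$ then $v(p)\geq p-1$ by Lemma~\ref{vp.lem}. This proves (\ref{key.prop}.ii), and Proposition~\ref{key.prop} gives the bounds on $r(p-1)$.

The second inequality of Theorem~\ref{ci.thm} holds since $(2n-c)(n+c)\leq 9n^2/4$. Its right hand side is at most $2n^2-1$, which implies (\ref{ci.thm}.1). Since $p\leq 2^{p-1}$, it also implies (\ref{ci.thm}.2). \qed
\medskip

Proof of Proposition~\ref{key.prop}. The graded ring of the filtration $F^\bullet$ is a quotient of $\kappa[x_1,\dots,x_e]$. So (i) implies that $F^t\subset (u_1,\dots,u_e)S+F^{t+1}$ for $t\gg 1$. By Krull's intersection theorem, $(u_1,\dots,u_e)S$ is $\fn$-primary. Thus we can compute local cohomology, over both $R$ and $S$, using the open sets $(u_i\neq 0)$.

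Since $R$ is normal, $H^n_{\fm}(\omega_R)$ is the injective hull of its residue field. The map
$$
H^n_{\fn}(\omega_S)\to\Hom_R\bigl(S,H^n_{\fm}(\omega_R)\bigr),\qquad \zeta\mapsto\bigl(s\mapsto\tr(s\zeta)\bigr),
$$
is Matlis dual to the biduality map $S\to\Hom_R(\omega_S,\omega_R)$. The latter is an isomorphism since $S$ is $S_2$. After multiplying the cocycle in (iii) by a suitable $s\in S$, we may therefore assume that the cocycle
$$
\theta_I:=\tr(\eta_I/x_I)=\tr(\eta_Iz_I)/u_I
$$
has a nonzero class in $H^n_{\fm}(\omega_R)=H^{n-1}(U,\omega_U)$, where $U=X\setminus\{\fm\}$.

Set $\ell=\prod w_i$, and let $g:W\to X$ be the normalized blow-up of the $\fm$-primary ideal generated by the $u_i^{\ell/w_i}$. Let $W_i$ be the chart on which $u_i^{\ell/w_i}$ generates this ideal, and set $W_I=\cap_{i\in I}W_i$. Then $g$ is an isomorphism over $U$, and $W_i\cap U=(u_i\neq0)$.

Let $E$ be an exceptional prime divisor that meets $W_I$, and let $v$ be a corresponding normalized valuation. By (i), $v(u_i)\geq qw_i$ for every $i$, with equality whenever $v(x_i)=w_i$. Thus $\min_i v(u_i)/w_i=q$. By the definition of the charts, this minimum is attained for every $i\in I$. Using (ii) we get that
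$$
v^\sharp(\theta_I)\geq b+(q-1)w_I+d-qw_I=b+d-w_I.
\eqno{(\ref{key.prop}.1)}
$$
On the other hand,
$$
\ord_E(\theta_I)+\coeff_EK_W=\gamma^{-1}v^\sharp(\theta_I)+a(E,X,\Delta).
\eqno{(\ref{key.prop}.2)}
$$

Assume now that the conclusion fails. In the lc case, $v^\sharp(\theta_I)>0$ by (\ref{key.prop}.1), and $a(E,X,\Delta)\geq-1$. In the klt case, $v^\sharp(\theta_I)\geq0$ and $a(E,X,\Delta)>-1$. Either way, if $\theta_I\neq 0$ then the left side of (\ref{key.prop}.2) is an integer greater than $-1$.

Thus every $\theta_I$ is a section of $\omega_W$ over $W_I$. These sections form a \v Cech cocycle on $W$, so our nonzero class comes from $H^{n-1}(W,\omega_W)$. This contradicts Lemma~\ref{zero.lem}. \qed

\begin{lem}\label{koszul.lem}
Let $(S,\fn)$ be a local ring of dimension $n$ with canonical module $\omega_S$, and let $x_1,\dots,x_e$ be minimal generators of $\fn$.
\begin{enumerate}
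\item Some Koszul $n$-cocycle $(\eta_I)$ has a nonzero class in $H^n_{\fn}(\omega_S)$.
\item If $S$ is a complete intersection, we can choose all $\eta_I\in\fn^{e-n}\omega_S$.
\end{enumerate}
\end{lem}

Proof. Part (1) is a version of the canonical element theorem \cite{H83}; we recall the argument. We may assume that $S$ is complete.

By \cite{H75, A}, there is a big Cohen--Macaulay module $B$ over $S$. So $H^i_{\fn}(B)=0$ for $i<n$ and $H^n_{\fn}(B)\neq0$. The complex $K^\bullet(x;B)$ is quasi-isomorphic to $K^\bullet(x;R\Gamma_{\fn}B)$. Hence $H^n(x;B)$ maps isomorphically onto the socle of $H^n_{\fn}(B)$, which is nonzero. Pick $\zeta\neq 0$ in this socle.

Since $H^n_{\fn}(B)=B\otimes H^n_{\fn}(S)$, its Matlis dual is $\Hom_S(B,\omega_S)$. So some map $B\to\omega_S$ sends $\zeta$ to a nonzero element of $H^n_{\fn}(\omega_S)$. Applying this map to a Koszul cocycle that represents $\zeta$ proves (1).

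In case (2) we have $\omega_S\cong S$, and $H^n(x;S)$ is the Koszul homology $H_{e-n}(x;S)$. For a complete intersection, the Koszul homology is the exterior algebra on $H_1(x;S)$, by the theorem of Tate and Assmus \cite[2.3.11]{BH}. The coefficients of a 1-cycle lie in $\fn$ since the $x_i$ are minimal generators. So every class in $H_{e-n}(x;S)$ has a representative with coefficients in $\fn^{e-n}$. \qed

\begin{lem}\label{vp.lem}
With the notation of Paragraph~\ref{setup.say}, let $\sigma$ be an automorphism of $S$ of order $p$ such that $(\sigma-1)F^t\subset F^{t+1}$ for every $t$. Then $v(p)\geq p-1$ for every normalized $v$.
\end{lem}

Proof. We may assume that $p\neq 0$ in $S$. Set $\partial=\sigma-1$ and choose $s\in S$ with $\partial s\neq0$. Then $\mu_j:=v(\partial^js)\geq j$ for every $j$.

Fix $0<\epsilon<1$ and choose $j\geq1$ that minimizes $\mu_j-\epsilon j$. Then $\mu_j$ is finite and $\mu_{j+i}\geq\mu_j+\epsilon i$ for $i\geq 0$. The equation $(1+\partial)^p=1$ gives that
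$$
-\partial^{j+p-1}s=p\Bigl(\partial^js+\textstyle\sum_{i=1}^{p-2}c_i\,\partial^{j+i}s\Bigr)\qtq{for some}c_i\in\z.
$$
The expression in parentheses has value $\mu_j$. Thus $v(p)=\mu_{j+p-1}-\mu_j\geq\epsilon(p-1)$. Now let $\epsilon\to1$. \qed

\begin{lem}\label{zero.lem}
Let $X$ be a normal local scheme of dimension $n\geq2$ with punctured spectrum $U$. Let $W$ be normal and let $g:W\to X$ be a proper, birational morphism that is an isomorphism over $U$. Then the restriction $H^{n-1}(W,\omega_W)\to H^{n-1}(U,\omega_U)$ is zero.
\end{lem}

Proof. It is enough to show that the next map in the local cohomology sequence,
$$
H^{n-1}(U,\omega_U)=H^n_{\fm}(g_*\omega_W)\to H^n_{\fm}(Rg_*\omega_W),
$$
is injective. Compose it with the map induced by the Grothendieck trace
$$
Rg_*\omega_W\to Rg_*\omega_W^\bullet[-n]\to\omega_X^\bullet[-n].
$$
The composite factors as
$$
H^n_{\fm}(g_*\omega_W)\to H^n_{\fm}(\omega_X)\to H^0_{\fm}(\omega_X^\bullet).
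$$
The first arrow is an isomorphism since $\omega_X/g_*\omega_W$ has finite length and $n\geq 2$. The second is Matlis dual to $\cO_X\to\Hom(\omega_X,\omega_X)$, which is an isomorphism since $X$ is normal. \qed

\subsection*{Comments on the bounds}{\ }

\begin{say}[Examples]\label{ex.say}
The following known examples show how much room is left.
\medskip

(\ref{ex.say}.1) Let $\z/p$ act on $\mathbb A^n$ by a single Jordan block, where $4\leq n\leq p$. The quotient is not CM by \cite{ES}. By \cite{Y}, it is lc iff $p-1\leq n(n-1)/2$, and canonical iff $p\leq n(n-1)/2$. So the leading coefficient $7/4$ in Theorem~\ref{ci.thm} cannot be lowered below $1/2$.
\medskip

(\ref{ex.say}.2) For klt quotients of dimension 2, Theorem~\ref{ci.thm} gives that $r(p-1)<6$. Thus wild inertia occurs only for $p\leq5$. This is sharp, since the rational double point $E_8^1$ in characteristic 5 is a quotient of a regular local scheme by $\z/5$, acting freely outside the closed point \cite{Ar}.
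\medskip

(\ref{ex.say}.3) Let $C\to C'$ be an \'etale isogeny of degree $p\geq3$ between ordinary elliptic curves. Take a degree 1 line bundle on $C'$ and its pull-back to $C$. The cone over $C'$ is an lc quotient of the cone over $C$ by $\z/p$. The latter cone is Gorenstein, of dimension 2 and embedding dimension $p$. So there is no bound for arbitrary lc quotients in terms of $n$ alone, and the linear dependence on $N$ in Theorem~\ref{gen.thm} is optimal.
\medskip

(\ref{ex.say}.4) The maps $(x,y)\mapsto(x+ay,y)$ for $a\in\mathbb F_{p^r}$ give an action on $\mathbb A^2$ with smooth quotient. So the condition $\Delta_Y\geq0$ cannot be omitted from Definition~\ref{quot.defn}.
\end{say}

\section{Applications}

The first application answers the opening question for quotients of complete intersections. The other two concern inseparable quotients and the possible shape of a counterexample in general.

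\subsection*{The Cohen--Macaulay property}{\ }
\medskip

\begin{cor}\label{cm.cor}
Let $(X,\Delta)$ be an lc quotient of $Y$, where $\dim Y\leq n$. Assume that one of the following holds.
\begin{enumerate}
\item The local rings of $Y$ are complete intersections, and every residue characteristic is either 0 or $>2n^2$.
\item The local rings of $Y$ are CM of multiplicity $\leq\mu$, and every residue characteristic is either 0 or $>(2n+1)(\mu+n)$.
\end{enumerate}
Then $X$ is CM. More generally, $(\pi_*M)^G$ is CM for every $G$-equivariant maximal CM sheaf $M$ on $Y$.
\end{cor}

Proof. Only points $y$ of codimension $\geq2$ matter. In case (1), $|G_y|$ is invertible at $y$ by Theorem~\ref{ci.thm}.

In case (2), after extending the residue field, cutting by a minimal reduction of the maximal ideal gives an Artin ring of length $\leq\mu$. So the embedding dimension is at most $\mu+n-1$ and the type is at most $\mu$. Thus $|G_y|$ is invertible at $y$ by Theorem~\ref{gen.thm}.

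After strict henselization at $\pi(y)$, the sheaf $(\pi_*M)^G$ becomes the module of $G_y$-invariants of $M\otimes\cO^{\rm sh}_{y,Y}$. This is a direct summand of a maximal CM module. \qed
\medskip

For tameness of the local fundamental groups of 3-dimensional klt singularities in characteristic $p>5$, see \cite{CS}.

\subsection*{Quotients by vector fields}{\ }
\medskip

Quotients by $\alpha_p$ also give non-CM klt singularities; see \cite{P}. They satisfy the same bounds.

\begin{thm}\label{der.thm}
Let $(R,\fm)\subset(S,\fn)$ and $(X,\Delta)$ be as in Paragraph~\ref{setup.say}, where $R$ has characteristic $p$, $\Delta$ is effective and $(X,\Delta)$ is lc. Let $D$ be a derivation of $S$ with kernel $R$. Assume that
\begin{enumerate}
\item[(i)] $D^p=\lambda D$ for some $\lambda\in\fm$, and
\item[(ii)] $D(S)$ generates a proper ideal of height $\geq2$.
\end{enumerate}
Then the following hold.
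\begin{enumerate}
\item If $S$ is a complete intersection, then $p-1\leq(7n^2-2n)/4$.
\item If $D^N$ annihilates $\fn/\fn^2$ and $\omega_S/\fn\omega_S$, then $p\leq(2n+1)N-n$.
\end{enumerate}
Here $\omega_S$ is defined using $\tr:=D^{p-1}-\lambda$.
\end{thm}

Proof. By (i), $[L:K]=p$ and $D\circ\tr=\tr\circ D=0$. So $\tr$ maps $L$ to $K$. Also $\tr(s\cdot D\eta)=-\tr(Ds\cdot\eta)$, hence $D$ preserves $\omega_S$.

Let $\mathfrak q\subset R$ be a prime, and assume that $h:=Ds$ is a unit of $S_{\mathfrak q}$ for some $s\in S$. Then $\partial_s:=h^{-1}D$ preserves $S_{\mathfrak q}$. Write an element of $S_{\mathfrak q}$ as $\sum_{i<p}a_is^i$ with $a_i\in K$. Applying $\partial_s^{p-1},\partial_s^{p-2},\dots$ in turn shows that every $a_i$ is in $R_{\mathfrak q}$. Thus $S_{\mathfrak q}=R_{\mathfrak q}[s]$, and $\partial_s^{p-1}$ generates the $S_{\mathfrak q}$-module $\Hom(S_{\mathfrak q},R_{\mathfrak q})$. Comparing the terms of order $p-1$ gives that
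$$
\tr(f)=\partial_s^{p-1}(h^{p-1}f),
\eqno{(\ref{der.thm}.3)}
$$
so $\tr$ is also a generator.

By (ii), this applies to every height 1 prime. Thus $\omega_S=S\cdot\omega_R$ in codimension 1. For $0\neq\eta\in\omega_S$, the sum of $(\eta)$ and the pull-back of $K_X+\Delta$ is therefore effective on the normalization of $\spec S$. So (\ref{gen.thm}.2) holds.

By (i--ii), $D$ acts $\kappa$-linearly and nilpotently on $\fn/\fn^2$ and on $\omega_S/\fn\omega_S$. Choose the weights as in the proof of Theorems~\ref{ci.thm}--\ref{gen.thm}, with $D$ in place of $\sigma-1$. Then (\ref{gen.thm}.3) holds for $D$, and (\ref{key.prop}.i) holds with $q=p$ and $u_i=x_i^p$.

Pick $s\in S$ with $Ds\neq 0$. For every $m$ we have
$$
\lambda^mDs=D^{1+m(p-1)}s\in F^{m(p-1)}.
$$
Hence $v(\lambda)\geq p-1$ for every normalized $v$, and (\ref{key.prop}.ii) holds with $d=p-1$. We conclude by Proposition~\ref{key.prop}. \qed

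\subsection*{Singularities that are not $S_3$}{\ }
\medskip

It is well known that an isolated failure of $S_3$ in characteristic $p$ is caused by a wild cover of degree $p$. For lc singularities in large characteristic, such a cover has to be very singular.

\begin{cor}\label{s3.cor}
Let $(R,\fm)$ be a complete, normal, local ring of characteristic $p$ and dimension $n\geq3$, with algebraically closed residue field. Assume that $(\spec R,\Delta)$ is lc for some $\Delta\geq 0$, and that $H^2_{\fm}(R)$ is nonzero and has finite length.

Then the punctured spectrum $U$ carries a torsor $V$, under $\z/p$ or $\alpha_p$, whose class in $H^1(U,\cO_U)$ is nonzero. For every such torsor, the ring $S=H^0(V,\cO_V)$ has the following properties.
\begin{enumerate}
\item Either the maximal ideal or the canonical module of $S$ needs more than $p/(2n+1)$ generators.
\item If $p>2n^2$ then $S$ is not a complete intersection.
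\end{enumerate}
\end{cor}

Proof. The Frobenius acts $p$-linearly on $H^1(U,\cO_U)=H^2_{\fm}(R)$, which is finite dimensional over a coefficient field. So it either kills or fixes a nonzero vector. Such a vector is the class of a torsor under $\alpha_p$ or $\z/p$, respectively.

Since $U$ is normal and $V$ is nontrivial, $V$ is integral. Thus $S$ is a local $S_2$ domain, finite over $R$.

In the $\z/p$ case $S$ is normal and \'etale over $R$ in codimension 1, and the group acts trivially on the residue field. So Theorems~\ref{ci.thm}--\ref{gen.thm} apply.

In the $\alpha_p$ case the action is given by a derivation $D$ such that $D^p=0$ and $D$ has no zeros on $V$. If $D(S)$ contained a unit, then (\ref{der.thm}.3) for $\mathfrak q=\fm$ would give an $f\in S$ with $D^{p-1}f=1$. Then $D^{p-2}f$ would be an equivariant map $V\to\mathbb G_a$, so the class of $V$ in $H^1(U,\cO_U)$ would be zero. Thus $D(S)\subset\fn$, and Theorem~\ref{der.thm} applies. \qed

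\end{document}
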